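\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\medskip}
\newcommand{\known}[2]{\bigskip\noindent{\bf Theorem #1.} {\it #2}\par\bigskip}
\allowdisplaybreaks

\begin{document}

\title{Structural stability under linear perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the invertible operators on a separable complex Hilbert space that are topologically conjugate, near the origin, to all nearby operators. They are the generalized hyperbolic operators and one further class, which we describe spectrally and whose members are even globally stable. When the conjugacies are required to be close to the identity, local stability is equivalent to generalized hyperbolicity and global stability is equivalent to hyperbolicity. The main tool is a complete topological classification of uniformly expansive operators.
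\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X$ be a complex Banach space, $B_X$ its closed unit ball and $GL(X)$ the group of its invertible bounded operators. Two operators $T,S \in GL(X)$ are {\em conjugate} if $h \circ T = S \circ h$ for some homeomorphism $h$ of $X$. Replacing $h$ by $h - h(0)$, we may always assume that $h(0)=0$. They are {\em locally conjugate} if this equation holds near $0$ for a homeomorphism $h$ between two open neighborhoods of $0$ with $h(0)=0$. We call $T$ {\em globally stable} (resp.\ {\em locally stable}) if it is conjugate (resp.\ locally conjugate) to every operator sufficiently close to it in norm. The global notion was studied by Robbin \cite{Rob}, and is called structural stability relative to $GL(X)$ in \cite{BM2}. The local notion uses the equivalence relation of the Grobman-Hartman theorem.

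Both notions have a strong form. We call $T$ {\em strongly globally stable} (resp.\ {\em strongly locally stable}) if, given $\gamma>0$, for every $S$ close enough to $T$ there is a homeomorphism $h$ of $X$ such that $h(0)=0$,
$$
\|h(x)-x\| \leq \gamma \ \text{ and } \ \|h^{-1}(x)-x\| \leq \gamma \ \text{ for all } x \in B_X,
$$
and $h \circ T = S \circ h$ on $X$ (resp.\ on $B_X$).

\smallskip
Write $\D$ for the open unit disc and $\T$ for its boundary. An operator is {\em hyperbolic} when its spectrum misses $\T$. The starting point of the subject is the following result (see \cite{Rob} and the appendix of the arXiv version of \cite{BM2}).

\known{A}{Invertible hyperbolic operators are globally stable. In finite dimension there are no other globally stable operators.}

Bernardes and Messaoudi \cite{BM2} recorded as an open problem whether the second assertion survives in infinite dimension. The wider problem is this: {\it which operators are stable?}

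\smallskip
More is known about the parallel problem for bounded Lipschitz perturbations. An operator $T \in GL(X)$ is {\em generalized hyperbolic} \cite{BCDMP,CGP} if $X$ is the direct sum of a closed $T$-invariant subspace $M$ and a closed $T^{-1}$-invariant subspace $N$ such that $T|_M$ and $T^{-1}|_N$ have spectral radii less than $1$. The next theorem is the main result of Bernardes and Messaoudi \cite{BM1}.

\known{B}{Let $T$ be generalized hyperbolic and let $\gamma>0$. If $\varphi : X \to X$ has sufficiently small supremum norm and Lipschitz constant, then $h \circ T = (T+\varphi) \circ h$ for some homeomorphism $h$ of $X$ with $\|h-I\|_\infty \leq \gamma$.}

From now on, $X$ is a separable infinite-dimensional complex Hilbert space. Here the property in Theorem~B is equivalent to the shadowing property, by work of Messaoudi et al.\ \cite{MNST}. Pituk \cite{Pit1,Pit2} proved that shadowing is in turn equivalent to either side of
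\begin{equation}\label{pituk}
T \text{ is generalized hyperbolic} \iff T-\lambda \text{ is onto for all } \lambda \in \T.
\end{equation}
These results give no necessary condition for stability under linear perturbations. Nor do they give global stability: the nonhyperbolic weighted shifts with the shadowing property are not globally stable \cite{BM2}.

\smallskip
It turns out that the condition dual to (\ref{pituk}) produces a second class of stable operators. Recall that $T \in GL(X)$ is {\em uniformly expansive} if there is $m \geq 1$ with $\max\{\|T^mx\|,\|T^{-m}x\|\} \geq 2\|x\|$ for all $x$. By a theorem of Hedlund \cite{Hed},
\begin{equation}\label{hedlund}
T \text{ is uniformly expansive} \iff T-\lambda \text{ is bounded below for all } \lambda \in \T.
\end{equation}
Let $\sigma_w(T)$ be the {\em Weyl spectrum}, that is, the set of all $\lambda$ for which $T-\lambda$ is not Fredholm of index $0$. Consider the following condition.

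\begin{itemize}
\item[(C)] Either $T-\lambda$ is semi-Fredholm of positive (possibly infinite) index for some $\lambda \in \D$, or some connected component of $\sigma_w(T)$ is contained in $\D$.
\end{itemize}

\noindent We call $T$ an {\em expansive saddle} if it is uniformly expansive and both $T$ and $T^{-1}$ satisfy (C).

\smallskip
In Section~\ref{Stab} we prove that {\it $T$ is locally stable if and only if it is generalized hyperbolic or an expansive saddle}. We also prove that strong local stability characterizes generalized hyperbolicity and that strong global stability characterizes hyperbolicity. These are converses of Theorems B and A in which only linear perturbations are tested. Expansive saddles are globally stable and need not be hyperbolic, so the problem in \cite{BM2} has a negative answer. Moreover, a nonhyperbolic globally stable operator must be an expansive saddle or the adjoint of one. We leave open whether all these adjoints are globally stable.

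\smallskip
The stability of expansive saddles comes from Section~\ref{Class}, where we classify all uniformly expansive operators up to conjugacy. One consequence is that hyperbolicity is not a topological invariant of operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of uniformly expansive operators}\label{Class}

For an invertible operator $T$, put
$$
E^s(T) = \{x : T^nx \to 0 \text{ as } n \to +\infty\}, \qquad E^u(T) = E^s(T^{-1}).
$$
If $F$ is a closed $T$-invariant subspace, we identify the operator $W$ induced by $T$ on $X/F$ with the compression of $T$ to $F^\perp$. We will often use the following fact, which is proved by eliminating the off-diagonal block.

\begin{itemize}
\item[$(*)$] If $(T-\lambda)|_F$ is invertible, then $T-\lambda$ equals $I_F \oplus (W-\lambda)$ up to an invertible factor. Hence $T-\lambda$ is invertible, bounded below or semi-Fredholm exactly when $W-\lambda$ is, and the indices agree.
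\end{itemize}

We need two results on {\em $\ell_2$-manifolds}, that is, separable metrizable spaces that are locally homeomorphic to $\ell_2$. Given an open cover $\mathcal U$, two maps $f,g$ are {\em $\mathcal U$-close} if each set $\{f(x),g(x)\}$ lies in a member of $\mathcal U$. A closed subset of an $\ell_2$-manifold is a {\em $Z$-set} if every map from the Hilbert cube into the manifold can be uniformly approximated by maps that miss the subset. Closed subsets of closed submanifolds of infinite codimension are $Z$-sets.

\known{C}{Let $M$ and $N$ be $\ell_2$-manifolds and let $\mathcal U$ be an open cover of $N$.

{\rm (a)} Let $f : M \to N$ be continuous. Suppose that $N$ has a base of open sets $V$ such that $f^{-1}(V)$ is nonempty and each of its compact subsets is contractible in $f^{-1}(V)$. Then $f$ is $\mathcal U$-close to a homeomorphism.

{\rm (b)} If $Y \subset N$ is a countable union of $Z$-sets, then the inclusion $N \setminus Y \to N$ is $\mathcal U$-close to a homeomorphism.}

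In (a), the hypothesis makes $f$ a fine homotopy equivalence (\cite{Koz}; see \cite[Chapter~7]{Sak1}), and such maps between $\ell_2$-manifolds can be approximated by homeomorphisms (\cite{Fer}; see also \cite{Sak2}). Part (b) is due to Anderson \cite{And}.

\begin{theorem}\label{t1}
Two uniformly expansive operators $T,S \in GL(X)$ are conjugate if and only if
\begin{itemize}
\item[\rm (i)] $\dim E^s(T) = \dim E^s(S)$ and $\dim E^u(T) = \dim E^u(S)$, and
\item[\rm (ii)] in case one of these dimensions is finite, $T$ and $S$ are both hyperbolic or both nonhyperbolic.
\end{itemize}
In particular, if $E^s(T)$ and $E^u(T)$ are infinite-dimensional, then $T$ is conjugate to $\frac12 I \oplus 2I$ on $\ell_2 \oplus \ell_2$.
\end{theorem}

\begin{remark}
A nonhyperbolic uniformly expansive operator does not have the shadowing property, so the fixed point argument behind Theorem~B does not apply to it. We will instead record the times at which an orbit enters and leaves a neighborhood of $0$, and show that these two times determine the dynamics off $E^s \cup E^u$.
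\end{remark}

\begin{proof}[Proof of Theorem~\ref{t1}]
There are six steps. In the first four, $T$ is a uniformly expansive operator on an arbitrary separable complex Hilbert space, still denoted by $X$. We write $E^s = E^s(T)$ and $E^u = E^u(T)$.

\step{1}{There are a bounded real-valued quadratic form $q$ and constants $0<c\leq 1<\mu$ such that, for all $x \in X$ and $n \geq 0$,
\begin{equation}\label{lyap}
q(Tx) - q(x) \geq \|x\|^2,
\end{equation}
\begin{equation}\label{cone}
\|T^nx\| \geq c\mu^n\|x\| \ \text{ if } q(x) \geq 0, \qquad
\|T^{-n}x\| \geq c\mu^n\|x\| \ \text{ if } q(x) \leq 0.
\end{equation}
The same $q,c,\mu$ serve for all operators close to $T$. The sum $E^s \oplus E^u$ is direct and closed, and $T$ is hyperbolic on it.}

The use of quadratic Lyapunov functions is classical (see \cite{Lew}). With $m$ as in the definition of uniform expansivity, let
$$
q(x) = \sum_{j=0}^{m-1} \big(\|T^jx\|^2 - \|T^{j-m}x\|^2\big).
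$$
Then $q(Tx)-q(x) = \|T^mx\|^2 + \|T^{-m}x\|^2 - 2\|x\|^2 \geq 2\|x\|^2$, which gives (\ref{lyap}) for $T$ and for nearby operators. Choose $K$ with $|q(x)| \leq K\|x\|^2$. If $q(x) \geq 0$, then $q(Tx) \geq \|x\|^2$ and $q(Tx) \geq (1+1/K)\,q(x)$. Hence
$$
K\|T^nx\|^2 \geq q(T^nx) \geq (1+1/K)^{n-1}\|x\|^2 \qquad (n \geq 1).
$$
The same argument applies to $T^{-1}$ and the form $-\|T\|^2q$. This proves (\ref{cone}).

If $q(T^nx)>0$ for some $n$, it follows that $q(T^nx) \to +\infty$. Otherwise, (\ref{cone}) gives $\|T^nx\| \leq c^{-1}\mu^{-n}\|x\|$ for all $n \geq 0$. Therefore (compare \cite{BM2}),
\begin{equation}\label{Es}
\begin{aligned}
E^s &= \{x : \textstyle\sup_{n \geq 0}\|T^nx\|<\infty\} = \{x : q(T^nx) \leq 0 \text{ for all } n \in \Z\}\\
    &= \{x : \|T^nx\| \leq c^{-1}\mu^{-n}\|x\| \text{ for all } n \geq 0\},
\end{aligned}
\end{equation}
and symmetrically for $E^u$. In particular, both subspaces are closed. If $x \in E^s$ and $y \in E^u$ are unit vectors, then $\|T^n(x+y)\| \geq c\mu^n - c^{-1} \geq 1$ for a fixed large $n$. So the two unit spheres are at positive distance, and the last assertion follows.

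\step{2}{Let $F$ be a closed subspace such that $T(F)=F$ and $T|_F$ is hyperbolic. Then the operator $W$ induced on $X/F$ is uniformly expansive, and $E^s(W)$ and $E^u(W)$ are the images of $E^s$ and $E^u$.}

The first assertion follows from $(*)$ and (\ref{hedlund}). Suppose that $x+F \in E^s(W)$, and write $T^nx = f_n + b_n$ with $f_n \in F$ and $(b_n)_{n \geq 0}$ bounded. The sequence $f_{n+1}-Tf_n = Tb_n - b_{n+1}$ is bounded. Since $T|_F$ is hyperbolic, there is a bounded sequence $(g_n)$ in $F$ with $g_{n+1}-Tg_n = f_{n+1}-Tf_n$. Then $T^n(x-f_0+g_0) = g_n+b_n$ is bounded, and so $x \in E^s+F$ by (\ref{Es}). The case of $E^u$ is symmetric.

\step{3}{Let $F = E^s \oplus E^u$, $A = T|_F$ and $Z = F^\perp$, and let $W$ be the operator induced on $Z$. Then $T$ is conjugate to $A \oplus W$.}

Write $T(f,z) = (Af+Cz,Wz)$. The homeomorphism $(f,z) \mapsto (f+u(z),z)$ conjugates $A \oplus W$ to $T$ provided that $u : Z \to F$ is continuous and
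\begin{equation}\label{coh}
u(Wz) - Au(z) = Cz \qquad (z \in Z).
\end{equation}
Let $q$ be a form given by Step~1 for $W$. The open sets
$$
U_0 = \{z : q(Wz)<2,\ q(z)>-2\}, \quad U_+ = \{z : q(Wz)>1\}, \quad U_- = \{z : q(z)<-1\}
$$
cover $Z$, and $U_0$ is bounded by (\ref{lyap}). With a partition of unity, write $C = c_0+c_++c_-$, where each $c_i$ is continuous and vanishes off $U_i$, and $c_0$ is bounded. Let $P_s,P_u$ be the projections of $F = E^s \oplus E^u$, and define
\begin{align*}
u_0(z) &= \sum_{k \geq 0} A^kP_s\,c_0(W^{-k-1}z) - \sum_{k \geq 0} A^{-k-1}P_u\,c_0(W^kz),\\
u_+(z) &= \sum_{k \geq 0} A^k c_+(W^{-k-1}z), \qquad
u_-(z) = -\sum_{k \geq 0} A^{-k-1}c_-(W^kz).
\end{align*}
The series for $u_0$ are the usual ones from the proof of Hartman's theorem, and they converge uniformly. The $k$-th term of $u_+(z)$ vanishes unless $q(W^{-k}z)>1$. By Step~2, $E^u(W) = \{0\}$, so each $z_0 \in Z$ satisfies $q(W^{-k_0}z_0)<1$ for some $k_0$. By continuity and (\ref{lyap}), all terms with $k \geq k_0$ vanish on a neighborhood of $z_0$. Thus $u_+$ is a locally finite sum. So is $u_-$, because $E^s(W) = \{0\}$. Telescoping gives $u_i(Wz)-Au_i(z) = c_i(z)$, and therefore $u = u_0+u_++u_-$ solves (\ref{coh}).

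\medskip
For $n \in \Z$ and $0 \leq s \leq 1$, put $q_{n+s}(x) = (1-s)\,q(T^nx) + s\,q(T^{n+1}x)$. We say that $T$ is {\em ample} if, for each $t \in \R$, each of the cones $\{q_t \leq 0\}$ and $\{q_t \geq 0\}$ contains a weakly null sequence of unit vectors. Let $X^\circ = X \setminus (E^s \cup E^u)$.

\step{4}{The restrictions of any two ample operators to their sets $X^\circ \cup \{0\}$ are conjugate.}

By (\ref{lyap}), for $a<b$ there is $\delta>0$ such that
\begin{equation}\label{mono}
q_b(x) - q_a(x) \geq \delta\|x\|^2 \qquad (x \in X).
\end{equation}
For $x \in X^\circ$, the function $t \mapsto q_t(x)$ increases strictly from $-\infty$ to $+\infty$. Define $\alpha(x)$ and $\beta(x)$ by $q_{\alpha(x)}(x) = -1$ and $q_{\beta(x)}(x) = 1$. We obtain a continuous map
$$
p = (\alpha,\beta) : X^\circ \to \Delta = \{(a,b) \in \R^2 : a<b\}, \qquad p(Tx) = p(x)-(1,1).
$$
For any sequence $(x_k)$ in $X^\circ$,
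\begin{equation}\label{zero}
x_k \to 0 \iff \alpha(x_k) \to -\infty \ \text{ and } \ \beta(x_k) \to +\infty.
\end{equation}
Indeed, if $x_k \to 0$, then $q_t(x_k) \to 0$ for every $t$. Conversely, if $\alpha(x) \leq -n$ and $\beta(x) \geq n+1$, then $\|T^{\pm n}x\|^2 \leq 2$ by (\ref{lyap}), and so $\|x\| \leq \sqrt2\,c^{-1}\mu^{-n}$ by (\ref{cone}).

Let $V = (a_1,a_2) \times (b_1,b_2) \subset \Delta$. We claim that $p^{-1}(V)$ is nonempty and that its compact subsets are contractible in it. We have $p^{-1}(V) = \Phi^{-1}(\Omega)$, where
$$
\Phi = (q_{a_1},q_{a_2},q_{b_1},q_{b_2}) : X \to \R^4, \qquad
\Omega = \{v \in \R^4 : v_1<-1<v_2,\ v_3<1<v_4\}.
$$
Fix $(a,b) \in V$ and take weakly null sequences of unit vectors $(x_k)$, $(y_k)$ with $q_b(x_k) \leq 0 \leq q_a(y_k)$. Passing to subsequences and using (\ref{mono}), we may assume that
$$
(q_a,q_b)(x_k) \to (-\xi_1,-\xi_2), \qquad (q_a,q_b)(y_k) \to (\eta_1,\eta_2),
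$$
where $\xi_1>\xi_2 \geq 0$ and $\eta_2>\eta_1 \geq 0$. Passing to a further subsequence of $(y_k)$, we may also assume that the bilinear forms associated with $q_a$ and $q_b$ tend to $0$ along $(x_k,y_k)$. The number $d = \xi_1\eta_2-\xi_2\eta_1$ is positive, and the weakly null sequence
$$
e_k = \sqrt{(\eta_1+\eta_2)/d}\; x_k + \sqrt{(\xi_1+\xi_2)/d}\; y_k
$$
satisfies $q_a(e_k) \to -1$ and $q_b(e_k) \to 1$. In particular, $\liminf\|e_k\|>0$. By (\ref{mono}), along a subsequence, $\Phi(e_k)$ converges to a point $v \in \Omega$. So $p^{-1}(V) \neq \emptyset$. If $Q \subset p^{-1}(V)$ is compact, then
$$
\Phi\big((\cos\theta)\,x + (\sin\theta)\,e_k\big) \longrightarrow (\cos^2\theta)\,\Phi(x) + (\sin^2\theta)\,v
$$
uniformly for $x \in Q$ and $0 \leq \theta \leq \pi/2$. The limits form a compact subset of the open convex set $\Omega$. Hence, for large $k$, this homotopy contracts $Q$ to $e_k$ inside $p^{-1}(V)$, which proves the claim.

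Now let $\bar\Delta$ be the quotient of $\Delta$ by the translations in $\Z(1,1)$, with the quotient metric, and let $M = X^\circ/T$. Since $\alpha \circ T = \alpha-1$, the map $X^\circ \to M$ is a covering. The space $M$ is the union of two closed metrizable subsets, namely the images of $\{0 \leq \alpha \leq \frac12\}$ and $\{\frac12 \leq \alpha \leq 1\}$. Thus $M$ is an $\ell_2$-manifold. Let $\bar p : M \to \bar\Delta$ be induced by $p$. The claim, applied to small rectangles, shows that Theorem~C(a) applies to
$$
\bar p \times \mathrm{id} : M \times \ell_2 \to \bar\Delta \times \ell_2.
$$
It also applies to the projection $M \times \ell_2 \to M$. Approximating both maps by homeomorphisms, we get a homeomorphism $g = (g_1,g_2) : M \to \bar\Delta \times \ell_2$ such that $g_1$ is within $1/4$ of $\bar p$. For $x \in X^\circ$ with orbit $\bar x$, let $G_1(x)$ be the unique lift of $g_1(\bar x)$ within $1/4$ of $p(x)$, and put $G(x) = (G_1(x),g_2(\bar x))$. The map $G : X^\circ \to \Delta \times \ell_2$ is continuous, covers $g$, and carries $T$ to the translation by $-(1,1)$. Hence it is a homeomorphism.

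If $G'$ is obtained in the same way from a second ample operator, then $(G')^{-1} \circ G$ is a conjugacy between the two sets $X^\circ$ that changes $\alpha$ and $\beta$ by at most $1/2$. By (\ref{zero}), it remains a homeomorphism after we adjoin $0$.

\step{5}{If $E^s$ and $E^u$ are infinite-dimensional, then $T$ is conjugate to $\frac12 I \oplus 2I$. In general, conditions {\rm (i)} and {\rm (ii)} are sufficient.}

The invertible operators of spectral radius less than $1$ on a complex Hilbert space form a path-connected set, because the general linear group is path-connected and paths can be rescaled. By Theorem~A, they are all conjugate to $\frac12 I$. Step~3 now shows that $T$ is conjugate to
\begin{equation}\label{normal}
\tfrac12 I_{E^s} \oplus 2I_{E^u} \oplus W,
\end{equation}
where $W$ acts on $Z$ and $E^s(W) = E^u(W) = \{0\}$. Moreover, $Z = \{0\}$ exactly when $T$ is hyperbolic.

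Suppose that $Z \neq \{0\}$. We claim that $W$ is ample. Take $z \neq 0$ and put $x_k = W^{-k}z/\|W^{-k}z\|$. For each $t$, we have $q_t(x_k) \leq 0$ for all large $k$. By (\ref{cone}), for each $j \geq 0$ we get $\|W^jx_k\| \leq c^{-1}$ for all large $k$. So every weak cluster point of $(x_k)$ has bounded forward orbit, and must be $0$. The other cone is treated with $W^k$ in place of $W^{-k}$. This proves the claim and shows that $\dim Z = \infty$. By Step~4, the conjugacy class of $W$ does not depend on $T$. It therefore remains to prove the first assertion, for nonhyperbolic $T$.

Let $E = L^2(0,2) = E_0 \oplus E_1$, where $E_0 = L^2(0,1)$ and $E_1 = L^2(1,2)$, and let $J(e,f) = (e/2,2f)$ on $E \times E$. The restriction of $J$ to $E_1 \times E_1$ is ample, as orthonormal sequences in the two factors show. By Step~4, $W$ is conjugate to the restriction of $J$ to $\{(e,f) \in E_1 \times E_1 : e=0 \Leftrightarrow f=0\}$. By (\ref{normal}), $T$ is then conjugate to the restriction of $J$ to
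$$
\Gamma = \{(e,f) \in E \times E : e \in E_0 \Leftrightarrow f \in E_0\}.
$$
Let $\Sigma$ and $\Sigma_0$ be the unit spheres of $E$ and $E_0$. A pair of nonzero vectors has a unique representation
$$
(e,f) = (2^{-t}\rho\,u,\ 2^t\rho\,v), \qquad u,v \in \Sigma,\quad t \in \R,\quad \rho = \sqrt{\|e\|\,\|f\|},
$$
in which $J$ acts by $t \mapsto t+1$. Such a pair lies in $\Gamma$ exactly when $(u,v,\rho)$ is outside
$$
Y = \Big(\big(\Sigma_0 \times (\Sigma \setminus \Sigma_0)\big) \cup \big((\Sigma \setminus \Sigma_0) \times \Sigma_0\big)\Big) \times (0,\infty).
$$
As $\Sigma_0$ has infinite codimension in $\Sigma$, the $F_\sigma$ set $Y$ is a countable union of $Z$-sets in $N = \Sigma \times \Sigma \times (0,\infty)$. By Theorem~C(b), there is a homeomorphism $(u,v,\rho) \mapsto (u',v',\rho')$ from $N \setminus Y$ onto $N$ with
$$
\|u'-u\| + \|v'-v\| + |\log(\rho'/\rho)| \leq \min\{\rho,\rho'\}.
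$$
Apply it with $t$ unchanged. The resulting map and its inverse change $e$ and $f$ by relative errors that tend to $0$ uniformly as $\rho \to 0$. Hence the map extends, by the identity on $\{\rho=0\}$, to a homeomorphism commuting with $J$ from $\Gamma$ onto
$$
\Gamma' = (E_0 \times \{0\}) \cup (\{0\} \times E_0) \cup (E \setminus \{0\})^2.
$$

Finally, we use a path of isometries of the kind introduced by Dixmier and Douady \cite{DD}. For $\rho \geq 0$, let $\chi_\rho : [0,2] \to [0,1]$ be the identity on $[0,\frac1{1+\rho}]$ and affine on $[\frac1{1+\rho},2]$, with $\chi_\rho(2)=1$. Put $V_\rho e = (\chi_\rho')^{1/2}\,(e \circ \chi_\rho)$. Then $V_0$ is the inclusion $E_0 \to E$, and $V_\rho$ is a unitary operator from $E_0$ onto $E$ for $\rho>0$. The map $(\rho,e) \mapsto V_\rho e$ is continuous, as one checks first for continuous $e$. Thus
$$
\Psi(e,f) = (V_\rho e,V_\rho f), \qquad \rho = \sqrt{\|e\|\,\|f\|},
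$$
is a continuous bijection from $E_0 \times E_0$ onto $\Gamma'$ that commutes with $J$. If $\Psi(e_k,f_k) \to \Psi(e,f)$, then $\rho_k \to \rho$, and so $\|e_k-e\| = \|V_{\rho_k}e_k - V_{\rho_k}e\| \to 0$. Likewise, $f_k \to f$. Hence $\Psi$ is a homeomorphism, and $T$ is conjugate to $J|_{E_0 \times E_0}$.

\step{6}{Conditions {\rm (i)} and {\rm (ii)} are necessary.}

A conjugacy fixing $0$ maps $E^s(T)$ onto $E^s(S)$ and $E^u(T)$ onto $E^u(S)$, which gives (i). Suppose, say, that $\dim E^u(T)<\infty$. We saw that $Z$ is zero or infinite-dimensional. So $T$ is nonhyperbolic exactly when $E^s(T)$ has infinite codimension, that is, exactly when $X \setminus E^s(T)$ is contractible. This property is preserved by conjugacy.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization of the stable operators}\label{Stab}

We use elementary Fredholm theory freely (see \cite[Chapter~XI]{Con}). If $T$ is uniformly expansive and not hyperbolic, then the index of $T-\lambda$ is constant and negative on $\T$. In particular, these operators form an open set.

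\smallskip
An operator is {\em hypercyclic} if it has a dense forward orbit. We need the following theorem of Herrero \cite{Her}.

\known{D}{An operator $R$ on $X$ is a norm limit of hypercyclic operators if and only if the set $\sigma_w(R) \cup \T$ is connected, no isolated point of $\sigma(R)$ has a finite-dimensional spectral subspace, and $R-\lambda$ has nonnegative index whenever it is semi-Fredholm.}

We can now state the main result.

\begin{theorem}\label{t2}
Let $X$ be a separable infinite-dimensional complex Hilbert space and let $T \in GL(X)$.
\begin{itemize}
\item[\rm (a)] $T$ is locally stable if and only if it is generalized hyperbolic or an expansive saddle.
\item[\rm (b)] $T$ is strongly locally stable if and only if it is generalized hyperbolic.
\item[\rm (c)] $T$ is strongly globally stable if and only if it is hyperbolic.
\item[\rm (d)] Every expansive saddle is globally stable. If $T$ is globally stable and not hyperbolic, then $T$ or $T^*$ is an expansive saddle.
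\end{itemize}
\end{theorem}

\begin{proof}
We establish five auxiliary statements and then combine them.

\step{1}{Generalized hyperbolic operators are strongly locally stable, and hyperbolic operators are strongly globally stable.}

Let $T$ be generalized hyperbolic and $0<\gamma<1$. Let $r$ be the radial retraction onto $2B_X$. For $S$ close to $T$, Theorem~B applies to $\varphi = (S-T) \circ r$ and gives a homeomorphism $g$ with $\|g-I\|_\infty \leq \gamma/2$ and $g \circ T = (T+\varphi) \circ g$. Then $g \circ T = S \circ g$ on $B_X$. In particular, $Sg(0) = g(0)$, and $h = g-g(0)$ has the required properties.

Let $T$ be hyperbolic. After conjugating $S$ by a linear isomorphism close to $I$, we may assume that it has the same stable and unstable subspaces as $T$. By rescaling, $B_X$ can be replaced in the definitions by any bounded neighborhood of $0$. Taking products and inverses, and renorming, we are thus reduced to the case $\|T\|,\|S\|<1$. Let $h$ be as above, and put $\tilde h(x) = S^{-n}h(T^nx)$ for any $n$ with $T^nx \in B_X$. This is a global conjugacy. It agrees with $h$ on $B_X$, and its inverse agrees with $h^{-1}$ on $(1-\gamma)B_X$.

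\step{2}{A locally stable operator is generalized hyperbolic or uniformly expansive.}

For $m \geq 1$, the following property of an operator $S$ is invariant under local conjugacy.

\begin{itemize}
\item[(P$_m$)] For every neighborhood $U$ of $0$ there is a neighborhood $V$ of $0$ such that, if $S^mx=x$ and the orbit of $x$ lies in $V$, then $x$ is a limit of points of $E^s(S)$ whose forward orbits lie in $U$.
\end{itemize}

Operators with (P$_m$) are dense. Indeed, the polar decomposition shows that the one-sided invertible operators form an open dense set. So it suffices to verify (P$_m$) when $S-\zeta$ is one-sided invertible for every $m$-th root of unity $\zeta$. Let $V \subset U$ be an open ball centered at $0$, let $x$ be as in (P$_m$), and write $x = \sum x_\zeta$, where $Sx_\zeta = \zeta x_\zeta$ and zero terms are omitted. For each $\zeta$ that occurs, $S-\zeta$ has a right inverse $R_\zeta$, and
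$$
S - t\zeta = (S-\zeta)\big(I+(1-t)\zeta R_\zeta\big).
$$
Hence, for $t<1$ close to $1$, the vector $x_\zeta(t) = (I+(1-t)\zeta R_\zeta)^{-1}x_\zeta$ lies in $\ker(S-t\zeta)$. The points $y_t = \sum x_\zeta(t)$ tend to $x$ as $t \to 1$, and $S^ny_t = t^n \sum \zeta^nx_\zeta(t)$. The last sum tends to $S^nx$ uniformly in $n$. So, for $t$ close to $1$, the forward orbit of $y_t$ lies in $V$ and converges to $0$.

Suppose now that $T-\lambda$ is neither bounded below nor onto for some $\lambda \in \T$. Given $\eps>0$, choose a root of unity $\omega$ near $\lambda$, of order $m$, and unit vectors $x,y$ with
$$
\|(T-\omega)x\|<\eps \quad \text{and} \quad \|(T-\omega)^*y\|<\eps.
$$
Moving $x$ slightly, we may assume that $\langle x,y \rangle \neq 0$. Let $P_x,P_y$ be the orthogonal projections onto the lines spanned by $x,y$, and put
$$
S = \omega + (I-P_y)(T-\omega)(I-P_x).
$$
This is a two-sided version of a perturbation used in \cite{BM2}. We have $\|S-T\|<2\eps$, $Sx = \omega x$ and $S^*y = \bar\omega y$. Thus $E^s(S) \perp y$, and the small multiples of $x$ show that $S$ fails (P$_m$). Since operators with (P$_m$) are dense, $T$ is not locally stable.

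Therefore, if $T$ is locally stable, then $T-\lambda$ is onto or bounded below for each $\lambda \in \T$, and its index is constant on $\T$. If the index is positive, all these operators are onto. Otherwise, all are bounded below. We conclude by (\ref{pituk}) and (\ref{hedlund}).

\step{3}{Condition {\rm (C)} is open in $GL(X)$, and it implies $\dim E^s(T) = \infty$.}

The first alternative in (C) is open and yields an open set of eigenvalues in $\D$, so both assertions are clear in that case. The second alternative means that $\sigma_w(T)$ has a nonempty relatively clopen subset contained in $\D$. Surround this subset by an open set $G$ with smooth boundary such that $\overline G \subset \D$ and $\partial G \cap \sigma_w(T) = \emptyset$.

For $S$ close to $T$, we still have $\partial G \cap \sigma_w(S) = \emptyset$. Let $e(S)$ be the Riesz idempotent associated with $G$ for the image of $S$ in the Calkin algebra. Then $e(S)=0$ exactly when $S-\lambda$ is Fredholm throughout $G$. Since the index vanishes on $\partial G$, this is equivalent to $G \cap \sigma_w(S) = \emptyset$. Now $e(T) \neq 0$ and $e(S)$ is continuous in $S$, so (C) holds near $T$.

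If $E^s(T)$ were finite-dimensional, then $T$ would have finitely many eigenvalues in $\D$, and we could choose $\partial G$ to avoid them. Then $\partial G \cap \sigma(T) = \emptyset$. The spectral projection of $T$ associated with $G$ has its range in $E^s(T)$, so it would have finite rank. This contradicts $e(T) \neq 0$.

\step{4}{Let $T$ be uniformly expansive and not hyperbolic. Arbitrarily close to $T$ there is an operator $S$ such that $E^s(S)$ contains an infinite-dimensional subspace orthogonal to $E^s(T)$.}

Let $R$ be the operator induced by $T$ on $E^s(T)^\perp$. By $(*)$, $R$ is invertible and $R-1$ has negative index. So $R-\lambda$ fails to be semi-Fredholm for some $\lambda \in (0,1)$. Given $\eps>0$, there is then a closed infinite-dimensional subspace $L \subset E^s(T)^\perp$ with $\|(R-\lambda)|_L\|<\eps$. Put $S = T-(R-\lambda)P_L$, where $P_L$ is the orthogonal projection onto $L$. The subspace $E^s(T) \oplus L$ is $S$-invariant, and on it $S$ is triangular with diagonal entries $T|_{E^s(T)}$ and $\lambda I$. Hence $L \subset E^s(S)$.

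\step{5}{Let $T$ be uniformly expansive and not hyperbolic, and suppose that {\rm (C)} fails. Arbitrarily close to $T$ there is an operator $S$ with $\dim E^s(S)<\infty$.}

We first arrange that the spectrum has only finitely many isolated points in $\D$. Let $\Lambda$ be the set of $\lambda \in \D$ for which $T-\lambda$ is not semi-Fredholm. It is a compact subset of $\D$. For small $\eps>0$, cover it by finitely many open discs $D_i$ of radius $\eps$, with centers $\lambda_i \in \Lambda$ and $\overline{D_i} \subset \D$. The operator $T-\lambda_i$ is not bounded below on any closed subspace of finite codimension. So we can choose inductively an orthonormal family $(e_{i,k})$, where $k \geq 1$, with
$$
\sum_{i,k}\|(T-\lambda_i)e_{i,k}\|<\eps.
$$
Let $L_i$ be the closed span of $(e_{i,k})_k$ and $L = \bigoplus L_i$. With respect to $X = L \oplus L^\perp$, define
$$
T_0 = \begin{pmatrix} \bigoplus \lambda_i I_{L_i} & C \\ 0 & R \end{pmatrix}, \qquad
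T_1 = \begin{pmatrix} \bigoplus N_i & C \\ 0 & R \end{pmatrix},
$$
where the second column is that of $T$, and $N_i$ is a normal operator on $L_i$ with spectrum $\overline{D_i}$. Then $T_0-T$ is compact and $\|T_1-T\|<2\eps$. For small $\eps$, the operator $T_1$ is invertible, uniformly expansive and not hyperbolic. By $(*)$, the semi-Fredholm points and the indices of $R$ are those of $T$ away from the $\lambda_i$, and are those of $T_1$ away from $\bigcup\overline{D_i}$.

We claim that $T_1-\lambda$ is not semi-Fredholm for $\lambda \in \overline{D_i}$. Since the semi-Fredholm points form an open set, we may assume that $\lambda$ is none of the centers. The normal operator $N_i-\lambda$ is neither left nor right invertible modulo compact operators. So $T_1-\lambda$ is not left invertible modulo compact operators. If it were right invertible modulo compact operators, then so would be $R-\lambda$. As (C) fails, $R-\lambda$ would have nonpositive index, and hence would be Fredholm. Then $N_i-\lambda$ would be right invertible modulo compact operators, a contradiction.

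Consequently, $\sigma_w(T_1) = \sigma_w(T) \cup \bigcup\overline{D_i}$. Each component of this set contains a component of $\sigma_w(T)$, so (C) fails for $T_1$. The isolated points of $\sigma(T_1)$ in $\D$ are isolated points of $\sigma(R)$ in the compact set $\overline\D \setminus \bigcup D_i$, on which $R-\lambda$ is semi-Fredholm. The nullity and the index are constant on a punctured neighborhood of each semi-Fredholm point, so these isolated points cannot accumulate. They are therefore finite in number. Being semi-Fredholm points, they have finite-dimensional spectral subspaces. Let $F_0$ be the sum of these spectral subspaces of $T_1$, and let $X_1$ be the complementary spectral subspace.

Put $F = F_0 \oplus E^u(T_1)$ and let $W$ be the operator induced by $T_1$ on $F^\perp$. It is similar to the operator induced on $X_1/E^u(T_1)$. By $(*)$, $\sigma(W)$ has no isolated point in $\D$, and $W$ has the same semi-Fredholm points and indices in $\overline\D$ as $T_1$. In particular, $F^\perp$ is infinite-dimensional and (C) fails for $W$. By Step~2 of the proof of Theorem~\ref{t1}, $W$ is uniformly expansive and $E^u(W) = \{0\}$. So $W$ has no eigenvalue outside $\D$, and (C) fails for $W^{-1}$ by Step~3 above. To summarize: every component of $\sigma_w(W)$ meets $\T$, no isolated point of $\sigma(W)$ is an eigenvalue, and $W-\lambda$ never has positive index.

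By Theorem~D, there is $W'$ with $\|W'-W\|<\eps$ whose adjoint has a dense orbit $((W')^{*n}y)_{n \geq 0}$. For $z \neq 0$, the numbers $\langle (W')^nz,y \rangle$ are then dense in the plane, so $(W')^nz \not\to 0$. Let $S$ be obtained from $T_1$ by replacing the block $W$ by $W'$. Then $\|S-T\|<3\eps$ and $E^s(S) \subset F$. Since $S=T_1$ on $F$, we get $E^s(S) = F_0$.

\step{6}{Conclusion.}

Let $T$ be an expansive saddle. By Step~3, every operator close to $T$ is uniformly expansive and has infinite-dimensional stable and unstable subspaces. By Theorem~\ref{t1}, $T$ is globally stable. Together with Step~1, this proves all the sufficiency statements.

Now suppose that $T$ is locally stable and not generalized hyperbolic. By Step~2, it is uniformly expansive. By (\ref{Es}), a local conjugacy between uniformly expansive operators restricts to a homeomorphism between neighborhoods of $0$ in their stable subspaces. So finite-dimensionality of $E^s(S)$ either holds for all $S$ near $T$ or fails for all of them. Steps~4 and~5 then force $T$ to satisfy (C). The same applies to $T^{-1}$, and (a) is proved.

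Such a $T$ is not strongly locally stable. Suppose that it is, and take $\gamma = c/4$, where $c$ is the constant in (\ref{Es}) for operators near $T$. By Step~4, there are $S$ as close to $T$ as we wish and $x \in E^s(S)$ with $x \perp E^s(T)$ and $\|x\| = c/2$. Let $h$ be the corresponding homeomorphism. Since $\|S^nx\| \leq 1/2$ for $n \geq 0$, the points $y_n = h^{-1}(S^nx)$ lie in $B_X$, and so $Ty_n = y_{n+1}$. Hence $y_0 \in E^s(T)$ and $\|x-y_0\| \leq \gamma < \|x\|$, which is impossible. This proves (b).

Global stability implies local stability, and likewise for the strong forms. So it remains to prove (c) and (d) when $T$ is generalized hyperbolic and not hyperbolic. By (\ref{pituk}) and (\ref{hedlund}), every $S$ close to $T$ is then generalized hyperbolic, and $S^*$ is uniformly expansive and not hyperbolic. We have
\begin{equation}\label{dual}
E^u(S)^\perp = E^s(S^*).
\end{equation}
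Indeed, the inclusion $\supset$ follows from $\langle x,y \rangle = \langle S^{-n}x,S^{*n}y \rangle$. Conversely, let $y \perp E^u(S)$ and write $x = x_M+x_N$ according to the splitting of $S$. Since $S^nx_N \in E^u(S)$, the sequence $\langle x,S^{*n}y \rangle = \langle S^nx_M,y \rangle$ is bounded. By the uniform boundedness principle and (\ref{Es}), $y \in E^s(S^*)$.

A conjugacy $h$ from $T$ to $S$ with $h(0)=0$ maps $\overline{E^u(T)}$ onto $\overline{E^u(S)}$. By (\ref{dual}), the complement of $\overline{E^u(S)}$ is contractible exactly when $\dim E^s(S^*) = \infty$. Thus, if $T$ is globally stable, Steps~4 and~5 force $T^*$ to satisfy (C). The same applies to $(T^*)^{-1}$, and (d) is proved.

Finally, Step~4 gives $S$ arbitrarily close to $T$ and a unit vector $y \in E^s(S^*)$ orthogonal to $E^s(T^*)$. By (\ref{dual}), $y \in \overline{E^u(T)}$ and $y \perp \overline{E^u(S)}$. Any conjugacy $h$ as above therefore satisfies $\|h(y)-y\| \geq 1$. So $T$ is not strongly globally stable, and (c) is proved.
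\end{proof}

\begin{remark}
Let $W$ be the weighted shift on $\ell_2(\Z)$ with $We_n = 2e_{n+1}$ for $n \geq 0$ and $We_n = \frac12 e_{n+1}$ for $n<0$. Its spectrum is the annulus $\frac12 \leq |\lambda| \leq 2$, and in the interior of this annulus $W-\lambda$ is bounded below with index $-1$. For $r>1$, consider
$$
T_r = r^{-1}I \oplus rI \oplus W \quad \text{on } \ \ell_2 \oplus \ell_2 \oplus \ell_2(\Z).
$$
No $T_r$ is generalized hyperbolic, and so none has the shadowing property. By Theorem~\ref{t1}, all of them are nevertheless conjugate to the hyperbolic operator $\frac12 I \oplus 2I$. By Theorem~\ref{t2}, $T_r$ is globally stable for $r>2$, and is not even locally stable for $1<r\leq 2$.
\end{remark}

Theorem~\ref{t2} determines three of the four stability classes completely. It also determines the globally stable operators that are not generalized hyperbolic. What remains is the following question: {\it Is the adjoint of every expansive saddle globally stable?}

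%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
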